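\documentclass[11pt]{report}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\chapter}[hang]{\bfseries\huge}{\thechapter}{2pc}{}

\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SI}[1]{\Sigma^0_{#1}}
\newcommand{\PI}[1]{\Pi^0_{#1}}
\newcommand{\DE}[1]{\Delta^0_{#1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Component-wise Completeness via Upper Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the results on complete preorders and equivalence
relations in Ianovski's thesis \emph{Computable Component-wise Reducibility}.
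These provide natural complete relations for $\SI1$, $\SI2$, $\SI3$ and $\PI1$,
and rule out complete ones for $\PI n$ and $\DE n$ when $n\ge2$. The main tool
is the set of finite initial segments of the upward closed sets of a preorder.
At $\SI2$ and $\SI3$ it lets us define each reduction by one formula, where
earlier proofs used coding tables, ideal definability or effectively inseparable
Boolean algebras. On the $\Pi$ side, one lemma yields both completeness at the
first level and its failure at the others. The failure is witnessed by an
equivalence relation with only two classes.
\end{abstract}

\chapter{Introduction}

\begin{center}
\begin{tabular}{rl}
\textsc{Gertrude}& More matter, with less art.\\
\textsc{Polonius}& Madam, I swear I use no art at all.
\end{tabular}

\smallskip
\hfill William Shakespeare, \emph{Hamlet}
\end{center}

\noindent To reduce one set to another we may answer each question in isolation.
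A reduction between preorders is more demanding. The object assigned to $x$ must
stand in the right relation to every other object we build, and a decision about
one pair travels along chains of others. Much of the labour in completeness
proofs goes into keeping such decisions consistent.

That labour can be avoided by asking a different question. A preorder is
determined by its upward closed sets, and a finite binary string is a guess at
such a set. Different guesses need not agree with each other. We can therefore
give each guess a place of its own in the objects we build, and treat the places
separately.

We use this idea to reprove the following theorem, which collects the results
announced in the abstract of Ianovski's thesis \cite{Ian}, in the sharper forms
given in its body. The last part is due to Miller and Ng (see \cite{IMNN}),
apart from the bound on the number of classes.

\begin{main}
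Under computable component-wise reducibility:
\begin{enumerate}
\item[(i)] Provable implication between first order sentences is a complete
$\SI1$ preorder.
\item[(ii)] The relation $\le^P_m$ is a complete $\SI2$ preorder on
$\mathrm{EXPTIME}$, and already on $\mathrm{DTIME}(2^m)$.
\item[(iii)] Almost inclusion of r.e.\ sets and (computable) embeddability of
computable subgroups of $(\QQ,+)$ are complete $\SI3$ preorders. Isomorphism of
these groups is a complete $\SI3$ equivalence relation.
\item[(iv)] Inclusion of polynomial time sets is a complete $\PI1$ preorder, and
equality of polynomial time functions is a complete $\PI1$ equivalence relation.
Quadratic time suffices for both.
\item[(v)] Let $n\ge2$. For each $\PI n$ preorder, some $\DE n$ equivalence
relation with two classes does not reduce to it. Hence neither $\PI n$ nor
$\DE n$ has a complete preorder or a complete equivalence relation.
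\end{enumerate}
The symmetric fragment of each preorder in (i)--(iv) is a complete equivalence
relation at its level.
\end{main}

\section{Outline}

Chapter~\ref{ch:prelim} fixes conventions and proves two lemmas, one for $\SI n$
and one for $\PI n$. Chapter~\ref{ch:lit} compares our arguments with earlier
ones and records what we borrow. Parts (i)--(iii) are proved in
Chapter~\ref{ch:sigma}, and parts (iv) and (v) in Chapter~\ref{ch:pi}.
Chapter~\ref{ch:end} closes with a question.

\chapter{Preliminaries}\label{ch:prelim}

A \emph{reduction} of a binary relation $R$ on $\NN$ to another, $S$, is a
computable function $f$ such that
\[
x\mathrel{R}y\iff f(x)\mathrel{S}f(y)\qquad\text{for all }x,y.
\]
A member of a class of relations is \emph{complete} if every member of the class
reduces to it. The \emph{symmetric fragment} of a preorder $\preceq$ is the
equivalence relation $x\preceq y\wedge y\preceq x$.

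\section{Notation and conventions}

We write $\varphi_e$ and $W_e$ for the $e$th partial recursive function and r.e.\
set, and $M_e(A;w)$ for the computation of the $e$th oracle machine on input $w$
with oracle $A$. The bits of a binary string $\sigma$ are
$\sigma(0),\dots,\sigma(|\sigma|-1)$, and we set $\sigma(x)=0$ for
$x\ge|\sigma|$. Subsets of $\NN$ are identified with their characteristic
sequences. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

An index for a set or function in a time class consists of a machine and a clock
from that class. The output is $0$ if the clock runs out. Following \cite{Ian},
a computable subgroup of $(\QQ,+)$ is a computably presented group with a
computable embedding into $\QQ$. This amounts to an r.e.\ subgroup of $\QQ$, and
we index it by an r.e.\ set of generators.

Besides the elements of logic and computability, we use these textbook facts
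\cite{Soare,HU}.
\begin{itemize}
\item For $n\ge1$, the $\SI n$ sets are those r.e.\ in $\emptyset^{(n-1)}$, and
the $\DE n$ sets are those computable in it. Both classes are closed under
bounded quantification.
\item Every r.e.\ binary relation has the form $\exists k\ g(x,y,k)=0$ with $g$
primitive recursive.
\item Every $\SI2$ set is $m$-reducible to $\{e\mid W_e\text{ is finite}\}$.
\item Universal simulation has polynomial overhead, and a linear time multitape
machine can be converted effectively into a quadratic time one-tape machine.
\end{itemize}

\section{Intuition}

An \emph{upper set} of a preorder $\preceq$ is a set $U$ such that $x\in U$ and
$x\preceq y$ imply $y\in U$. If $x\not\preceq y$, then the cone
\[
{\uparrow}x=\{z\mid x\preceq z\}
\]
is an upper set containing $x$ and omitting $y$. Thus $x\preceq y$ exactly when
every upper set containing $x$ contains $y$.

Consider the strings that are initial segments of upper sets. For a $\PI1$
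preorder we can enumerate them. For a $\SI n$ preorder we test a string only
against witnesses smaller than its length. This saves a quantifier, and costs
only finitely many errors for each pair $x,y$.

\section{Basic results}

The first lemma is the familiar passage from preorders to equivalence relations.
It accounts for the last sentence of the Main Theorem.

\begin{lemma}\label{lem:sym}
The symmetric fragment of a complete $\SI n$ $(\PI n)$ preorder is a complete
$\SI n$ $(\PI n)$ equivalence relation.
\end{lemma}
\begin{proof}
Both classes are closed under intersection. A reduction of a symmetric relation
to a preorder is also a reduction to its symmetric fragment.
\end{proof}

\begin{lemma}\label{lem:sigma}
Let $\preceq$ be a $\SI n$ preorder, $n\ge2$. There is a $\SI{n-1}$ set $T$ of
binary strings such that
\[
x\preceq y\iff T_{xy}:=\{\sigma\in T\mid\sigma(x)=1,\ \sigma(y)=0\}\text{ is finite}.
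\]
\end{lemma}
\begin{proof}
Write $x\preceq y$ as $\exists k\,R(x,y,k)$ with $R\in\PI{n-1}$, and take the
$\SI{n-1}$ set
\[
T=\{\sigma\mid\forall x,y,k<|\sigma|\ \ (R(x,y,k)\to\sigma(x)\le\sigma(y))\}.
\]
If $R(x,y,k)$ holds, no member of $T_{xy}$ is longer than $\max(x,y,k)$. If
$x\not\preceq y$, every initial segment of ${\uparrow}x$ longer than $x$ belongs
to $T_{xy}$.
\end{proof}

\begin{lemma}\label{lem:pi}
Let $\preceq$ be a $\PI n$ preorder, $n\ge1$. There are upper sets
$U_0,U_1,\dots$, uniformly computable in $\emptyset^{(n-1)}$, such that
\[
x\preceq y\iff\forall i\ (x\in U_i\to y\in U_i).
\]
\end{lemma}
\begin{proof}
With oracle $\emptyset^{(n-1)}$ we can enumerate
\[
T=\{\sigma\mid\forall x,y<|\sigma|\ \ (x\preceq y\to\sigma(x)\le\sigma(y))\}.
\]
Every initial segment of an upper set lies in $T$. Conversely, each
$\sigma\in T$ is an initial segment of the upper set
$\bigcup_{\sigma(x)=1}{\uparrow}x$, so $\sigma0$ or $\sigma1$ lies in $T$. To
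compute $U_i$, start with the $i$th string enumerated into $T$, and repeatedly
pass to the one-bit extension that is enumerated first. Arbitrarily long initial
segments of $U_i$ lie in $T$, so $U_i$ is an upper set. If $x\not\preceq y$, some
$U_i$ agrees with ${\uparrow}x$ up to $\max(x,y)$, and so contains $x$ but not
$y$.
\end{proof}

\chapter{Literature Review}\label{ch:lit}

\section{Earlier proofs for $\SI n$}

Montagna and Sorbi \cite{MS}, building on Pour-El and Kripke \cite{PK}, obtained
complete $\SI1$ preorders from provability in arithmetic by means of effective
inseparability. Ianovski \cite{Ian} proves (i) by axiomatising a
non-deterministic machine that restarts on its own outputs. We use the classical
fact that recursion equations prove the values of the functions they define,
together with one axiom describing an upper set.

For (ii), the thesis maintains a changing table of codings between pairs of
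sets, and must show that chains of codings do not obstruct diagonalisation. For
(iii), it uses small major subsets, Friedberg splitting and the ideal
definability lemma of Harrington and Nies \cite{HN}. Ianovski, Miller, Ng and
Nies \cite[Section~4]{IMNN} treat both levels by developing effectively
inseparable $\SI k$ Boolean algebras and embedding one in each target preorder.
Theirs is the closest work to ours, and the most economical treatment we know of.

Our main simplification is to replace all this by Lemma~\ref{lem:sigma}. The
devices we combine with it are older. Cones witness non-relations in the Boolean
algebra arguments of \cite{Ian,IMNN}. Widely spaced diagonalisation witnesses
appear in Ambos-Spies \cite{AS} and in \cite{Ian}. Columns that follow a common
counter, some of them one step ahead, are used for a different reduction by
Miller and Ng \cite[Section~2.1]{MN}. The description of subgroups of $\QQ$ by
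divisibility at each prime is that of Baer \cite{Baer}, and we prove the little
of it that we need.

\section{Earlier proofs for $\PI n$}

For $n=1$, Lemma~\ref{lem:pi} is equivalent to Proposition~3.1 of Cholak,
Dzhafarov, Schweber and Shore \cite{CDSS}. Their proof, like those for
equivalence relations in \cite{Ian,IMNN}, runs through a sequence of locally
transitive approximations, which we do not need. The idea of separating classes
of a $\PI1$ equivalence relation by a computable union of classes, grown one
element at a time, comes from the theory of numberings; see Kasymov \cite{Kas}
for this kind of separability. We claim no novelty for the lemma itself. The
passage to quadratic time is a variant of the padding in \cite{Ian,IMNN}, where
a simplification is credited to Moritz M\"uller.

The thesis proves non-completeness by a dovetailed construction. A much shorter
proof is given in \cite[Theorem~3.7]{IMNN}. For each potential reduction it
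chooses a third witness and decides by cases which of two classes that witness
should join. It is independent of the $\PI1$ theorem there. We observe that no
separate construction is needed. Lemma~\ref{lem:pi}, already required for (iv),
reduces (v) to the classical diagonal argument that there is no $m$-complete
$\DE n$ set, which is recalled in \cite[Proposition~2.3]{Ian}.

\chapter{The case of $\SI n$}\label{ch:sigma}

\section{$\SI1$ and Logical Implication}

\begin{theorem}
The relation $\vdash\alpha\to\beta$ on first order sentences is a complete
$\SI1$ preorder.
\end{theorem}
\begin{proof}
The relation is a preorder, and it is r.e.\ since proofs can be enumerated.
Given a $\SI1$ preorder, write $x\preceq y$ as $\exists k\ g(x,y,k)=0$ with $g$
primitive recursive. Take symbols for zero, successor and the finitely many
functions in a primitive recursive definition of $g$, and a unary predicate $U$.
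Let $\Theta$ be the conjunction of the universally quantified defining equations
and the sentence
\[
\forall u\,v\,w\ \bigl(g(u,v,w)=0\wedge U(u)\to U(v)\bigr).
\]
Put $f(x)=\Theta\wedge U(\bar x)$, where $\bar x$ is the numeral for $x$.

If $x\preceq y$, choose $k$ with $g(x,y,k)=0$. Evaluating $g$ by its equations
proves $g(\bar x,\bar y,\bar k)=0$ from $\Theta$, so $\vdash f(x)\to f(y)$. If
$x\not\preceq y$, give the function symbols their intended meaning on $\NN$ and
interpret $U$ as ${\uparrow}x$. Then $f(x)$ is true and $f(y)$ is false, so by
soundness $\nvdash f(x)\to f(y)$.
\end{proof}

The logic in \cite{Ian} has predicate symbols only. To match it, apply the usual
translation that replaces functions by their graphs and equality by a binary
predicate. Add to $\Theta$ the finitely many axioms saying that this predicate is
a congruence, modulo which the graphs are total and single-valued.

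\section{$\SI2$ and Polynomial Time Reducibility}

\begin{theorem}\label{thm:exp}
For each $\SI2$ preorder $\preceq$ there are sets $A_x\subseteq\{0,1\}^*$, with
$\mathrm{DTIME}(2^m)$ indices computable from $x$, such that
\[
x\preceq y\ \Rightarrow\ A_x\le^P_mA_y,
\qquad
x\not\preceq y\ \Rightarrow\ A_x\not\le^P_TA_y.
\]
\end{theorem}
\begin{proof}
The set $T$ of Lemma~\ref{lem:sigma} is r.e. Fix a machine that lists, without
repetition, the triples
\[
(\sigma,z,e)\quad\text{with}\quad\sigma\in T,\quad z,e<|\sigma|,\quad\sigma(z)=0.
\]
It lists at most one triple at each step $j\ge1$, and that triple has
$|\sigma|\le j$ because it must be written out. Let $\ell_j=2^{j!}$ and
$w_j=0^{\ell_j}$. Note that $\ell_{j+1}=\ell_j^{\,j+1}$.

Each $A_x$ consists of the empty word $\epsilon$ and some of the words $w_j$. If
step $j$ lists nothing, $w_j$ belongs to no $A_x$. If it lists $(\sigma,z,e)$,
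then for all $x$ we let
\begin{equation}\label{eq:A}
w_j\in A_x\iff\sigma(x)=1\text{ and }M_e(A_z;w_j)
\text{ does not accept in fewer than }\ell_{j+1}\text{ steps}.
\end{equation}
This is a valid recursion on $j$: we have $w_j\notin A_z$ because $\sigma(z)=0$,
and the computation has no time to query $w_i$ for $i>j$.

\emph{Running time.} The words $w_j$ can be recognised in polynomial time. To
decide whether $w_j\in A_x$, replay steps $1,\dots,j$, recording each triple and
the outcome of its computation. Earlier records answer all oracle queries. There
are at most $j$ simulations, each of fewer than $\ell_{j+1}$ steps of a machine
with index below $j$, so the time is polynomial in $\ell_{j+1}$. For $m=|w_j|$ we
have $j\le\log_2m$ and $\ell_{j+1}\le m^{1+\log_2m}$. Hence the time is
$m^{O(\log m)}=O(2^m)$, with the program and the constants computable from $x$.

\emph{Suppose $x\preceq y$.} Let $h(w)=w$ if $w=\epsilon$, or if $w=w_j$ and step
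$j$ lists a triple with $\sigma(x)=1$. Send all other words to the word $1$,
which is not in $A_y$. Then $h$ runs in polynomial time. By \eqref{eq:A}, the
equivalence $w\in A_x\Leftrightarrow h(w)\in A_y$ can fail only when $w=w_j$ and
step $j$ lists a triple with $\sigma\in T_{xy}$. There are finitely many such
triples, each listed once. Redefining $h$ on these words to be $\epsilon$ or $1$,
as appropriate, gives $A_x\le^P_mA_y$.

\emph{Suppose $x\not\preceq y$,} and let $M_e$ run in polynomial time. Since
$T_{xy}$ is infinite, infinitely many steps $j$ list a triple $(\sigma,y,e)$ with
$\sigma(x)=1$. For a large enough such $j$, the computation $M_e(A_y;w_j)$ halts
in fewer than $\ell_j^{\,j+1}$ steps. By \eqref{eq:A} it accepts exactly when
$w_j\notin A_x$. So $M_e$ does not decide $A_x$ from $A_y$.
\end{proof}

\begin{corollary}
The relation $\le^P_m$ is a complete $\SI2$ preorder on $\mathrm{DTIME}(2^m)$
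and on $\mathrm{EXPTIME}$.
\end{corollary}
\begin{proof}
The statement that some clocked polynomial time function is correct on all
inputs is $\SI2$ in the indices of the two sets. Since $\le^P_m$ implies
$\le^P_T$, Theorem~\ref{thm:exp} supplies the reductions.
\end{proof}

\section{$\SI3$ and Embeddability of Groups}

Fix a $\SI3$ preorder $\preceq$. The set $T$ of Lemma~\ref{lem:sigma} is $\SI2$,
so there is a computable $g$ such that $\sigma\in T$ exactly when
$W_{g(\sigma)}$ is finite. Define
\[
h_x(\sigma)=|W_{g(\sigma)}|+\sigma(x)\ \in\ \NN\cup\{\infty\}.
\]
The relation $j<h_x(\sigma)$ is r.e.\ in $j,x,\sigma$. Outside $T$ every $h_x$ is
infinite. On $T$ every $h_x$ is finite, and
$h_x(\sigma)-h_y(\sigma)=\sigma(x)-\sigma(y)$.

\subsection{Almost inclusion of r.e.\ sets}

\begin{theorem}
The relation $W_a\subseteq^*W_b$ is a complete $\SI3$ preorder.
\end{theorem}
\begin{proof}
Its definition $\exists k\,\forall z>k\ (z\in W_a\to z\in W_b)$ is $\SI3$. The
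sets
\[
B_x=\{(\sigma,j)\mid j<h_x(\sigma)\},
\]
coded as subsets of $\NN$, are uniformly r.e. The difference $B_x\setminus B_y$
has exactly one element for each $\sigma\in T_{xy}$, and no others. So
$B_x\subseteq^*B_y$ if and only if $x\preceq y$.
\end{proof}

\subsection{Subgroups of $(\QQ,+)$}

\begin{theorem}
On computable subgroups of $(\QQ,+)$, embeddability coincides with computable
embeddability and is a complete $\SI3$ preorder. Isomorphism is a complete
$\SI3$ equivalence relation.
\end{theorem}
\begin{proof}
Let $\theta$ be a homomorphism between subgroups of $\QQ$, and let $a\ne0$ and
$b$ lie in its domain. There are integers $m\ne0$ and $k$ with $mb=ka$, whence
$\theta(b)=(\theta(a)/a)\,b$. So every embedding is multiplication by a non-zero
rational, and in particular is computable. Embeddability and isomorphism are
therefore the $\SI3$ conditions $\exists q\ne0\ (qG\subseteq H)$ and
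$\exists q\ne0\ (qG=H)$.

Fix a computable bijection $\sigma\mapsto p_\sigma$ from strings to primes. Let
$v_\sigma(r)$ be the exponent of $p_\sigma$ in the rational $r$, with
$v_\sigma(0)=\infty$, and put
\[
G_x=\{r\in\QQ\mid v_\sigma(r)\ge-h_x(\sigma)\text{ for all }\sigma\}.
\]
By partial fractions, $G_x$ is generated by $1$ and the numbers $p_\sigma^{-j-1}$
with $0\le j<h_x(\sigma)$. Thus an index for it is computable from $x$. For
$q\ne0$ we have
\begin{equation}\label{eq:G}
qG_x\subseteq G_y\iff v_\sigma(q)\ge\sigma(x)-\sigma(y)\text{ for all }\sigma\in T.
\end{equation}
From left to right, multiply $p_\sigma^{-h_x(\sigma)}\in G_x$ by $q$. From right
to left, add exponents, noting that $G_y$ imposes no condition at
$\sigma\notin T$.

If $qG_x\subseteq G_y$, then by \eqref{eq:G} the numerator of $q$ is divisible
by $p_\sigma$ for every $\sigma\in T_{xy}$. So $T_{xy}$ is finite and
$x\preceq y$. Conversely, if $x\preceq y$, the finite product
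$q_{xy}=\prod_{\sigma\in T_{xy}}p_\sigma$ satisfies \eqref{eq:G}. Hence
$x\mapsto G_x$ reduces $\preceq$ to embeddability.

If $x\preceq y\preceq x$, then $q=q_{xy}/q_{yx}$ has
$v_\sigma(q)=\sigma(x)-\sigma(y)$ for all $\sigma\in T$. Applying \eqref{eq:G} to
$q$ and $q^{-1}$ gives $qG_x=G_y$. So when $\preceq$ is an equivalence relation,
the same map reduces it to isomorphism.
\end{proof}

\chapter{The case of $\PI n$}\label{ch:pi}

Both results in this chapter start from the sets $U_i$ of Lemma~\ref{lem:pi}.
When $n=1$ we slow their computation down until it fits a fixed time bound. When
$n\ge2$ the oracle that computes them also decides halting, and so can
diagonalise against them.

\section{$\PI1$ and Polynomial Time Sets}

\begin{theorem}\label{thm:quad}
Inclusion is a complete $\PI1$ preorder on quadratic time sets, and on
polynomial time sets.
\end{theorem}
\begin{proof}
Inclusion between sets given by clocked machines is $\PI1$. Let $\preceq$ be a
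$\PI1$ preorder, and take uniformly computable sets $U_i$ from
Lemma~\ref{lem:pi}. Fix a machine that prints $\tau_0,\tau_1,\dots$ in turn,
where $\tau_i$ consists of the first $i$ bits of $U_i$. It finishes at most one
string per step, and the empty string $\tau_0$ counts as finished at step $0$.
Let $r(m)$ be the index of the last string finished within $m$ steps, and put
\[
X_x=\{w\in\{0,1\}^*\mid x\in U_{r(|w|)}\}.
\]
Since $r$ maps onto $\NN$, we have $X_x\subseteq X_y$ if and only if
$x\preceq y$.

To decide whether $w\in X_x$, run the machine for $|w|$ steps and find the last
finished string $\tau_i$. If its length $i$ exceeds $x$, answer $\tau_i(x)$.
Otherwise consult a table of the bits $U_0(x),\dots,U_x(x)$, which the reduction
computes in advance and builds into the program. This takes linear time on a
multitape machine, hence quadratic time on one tape. The program and its clock
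are computable from $x$.
\end{proof}

\begin{corollary}
Equality is a complete $\PI1$ equivalence relation on quadratic time functions,
and on polynomial time functions.
\end{corollary}
\begin{proof}
Equality of clocked functions is $\PI1$. Given a $\PI1$ equivalence relation,
send $x$ to the characteristic function of the set $X_x$ above.
\end{proof}

\section{No completeness above $\PI1$}

\begin{theorem}\label{thm:no}
Let $\preceq$ be a $\PI n$ preorder, $n\ge2$. Some $\DE n$ equivalence relation
with exactly two classes does not reduce to $\preceq$.
\end{theorem}
\begin{proof}
Take the upper sets $U_i$ of Lemma~\ref{lem:pi}, write
$\la e,i\ra=2^{e+1}3^i$, and let
\[
D=\{0\}\cup\{\la e,i\ra\mid\varphi_e(\la e,i\ra)\text{ converges to a value outside }U_i\}.
\]
As $n\ge2$, the oracle $\emptyset^{(n-1)}$ computes $D$. Also $0\in D$ and
$1\notin D$. So $D$ and its complement are the two classes of a $\DE n$
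equivalence relation.

Suppose that $f=\varphi_e$ reduces this relation to $\preceq$. Then
$f(0)\not\preceq f(1)$, so some $U_i$ contains $f(0)$ and omits $f(1)$. For
$x\in D$ we have $f(0)\preceq f(x)$, and for $x\notin D$ we have
$f(x)\preceq f(1)$. Since $U_i$ is an upper set, it follows that
$x\in D\Leftrightarrow f(x)\in U_i$ for all $x$. At $x=\la e,i\ra$ this
contradicts the definition of $D$.
\end{proof}

\begin{corollary}
For $n\ge2$, neither $\PI n$ nor $\DE n$ has a complete preorder or a complete
equivalence relation.
\end{corollary}
\begin{proof}
In each of the four cases a complete relation would be a $\PI n$ preorder to
which all $\DE n$ equivalence relations reduce, contrary to
Theorem~\ref{thm:no}.
\end{proof}

This finishes the proof of the Main Theorem.

\chapter{Conclusion}\label{ch:end}

Transitivity of the given preorder entered these proofs in only one way: it makes
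${\uparrow}x$ an upper set. At $\SI1$ that set is a countermodel. At $\SI2$ and
$\SI3$ its initial segments supply infinitely many diagonalisation witnesses or
primes. At $\PI n$ they extend to a uniform list of separating sets, which gives
completeness for $n=1$ and prevents it for $n\ge2$.

Lemma~\ref{lem:sigma} holds at all higher levels too. Turing reducibility on
r.e.\ sets is known to be a complete $\SI4$ preorder \cite{IMNN}, which suggests
a further test of the method.

\begin{question}
Can the case $n=4$ of Lemma~\ref{lem:sigma} be used to shorten the proof of that
result?
\end{question}

\end{document}
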